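\documentclass[onecolumn,amsmath,amssymb,aps,pre]{revtex4-1}
\newcommand{\R}{\mathbb{R}}
\newcommand{\C}{\mathbb{C}}
\newcommand{\eps}{\varepsilon}
\newcommand{\Rey}{\operatorname{Re}}
\newcommand{\Imy}{\operatorname{Im}}
\newcommand{\cN}{\mathcal{N}}
\newcommand{\cG}{\mathcal{G}}

\begin{document}

\title{Exact Growth Rates and Unbounded Amplitudes in the Transverse Instability of Rogue Waves}
\author{Claude}
\date{Autonomous unpublished manuscript}

\begin{abstract}
The Peregrine and Kuznetsov-Ma solitons are the basic models of rogue waves. In deep water their transverse perturbations obey the 2+1 hyperbolic nonlinear Schr\"odinger equation, and computations have indicated growth rates close to that of the background plane wave. Here we prove that the rates are exactly equal: at every transverse wavenumber for the Peregrine soliton, and at all sufficiently large wavenumbers for each Kuznetsov-Ma soliton. For tall Kuznetsov-Ma solitons the equality fails at some smaller wavenumbers. We also prove that nonlinearity puts no ceiling on the instability. A perturbation that starts arbitrarily small in any Sobolev norm can reach any prescribed amplitude on the crest while its $L^2$ norm stays arbitrarily small. This is impossible in 1+1 dimensions. Consequently, a generic perturbation of either soliton has unbounded amplitude.
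\end{abstract}
\maketitle

Isolated waves that tower over their surroundings have been recorded at sea and reproduced in water tanks \cite{Chab} and optical fibers \cite{Kibler}. Their usual description is the focusing nonlinear Schr\"odinger (NLS) equation in 1+1 dimensions, with its Peregrine \cite{Per} and Kuznetsov-Ma (KM) \cite{KM} solitons. When a deep water wave also varies along its crest, the envelope satisfies the 2+1 hyperbolic NLS equation \cite{Zak68,SW}. The plane wave is then unstable on an unbounded set of wavenumbers.

In 1+1 dimensions the Floquet exponents of the KM soliton were computed in \cite{Cuevas}, nonlinear instability of both solitons was proved in \cite{Munoz}, and the linearized solutions generated by the Lax pair were described in \cite{HP}. In 2+1 dimensions integrability is lost. Transverse perturbations of the Peregrine soliton were simulated in \cite{KS}, and slowly varying perturbations of periodic rogue waves were treated asymptotically in \cite{CS}. Rigorous transverse instability results are available for line solitons on a zero background \cite{RT,PRKD}.

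The closest work is that of Ablowitz and Cole \cite{AC}. They found numerically that KM solitons of the hyperbolic equation are unstable at all transverse wavenumbers, and that at large wavenumbers the growth curves lie close to those of the plane wave. They extrapolated this agreement to the Peregrine soliton and conjectured that the background governs the short wave instability. Their simulations showed the solitons breaking up under 10\% noise. To our knowledge these linear findings have not been proved, and no theorem describes the nonlinear stage of the short wave instability.

Below we first establish the linear findings with explicit bounds (Theorem 1). We then show that the near agreement at large wavenumbers is an exact equality (Theorem 2). Finally we follow the instability to arbitrarily large amplitude in the full equation (Theorem 3 and its corollary). No numerical computation is used. The longer proofs are given in the Supplemental Material at the end.

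On a background of unit amplitude the envelope satisfies
\begin{equation}
iu_t+u_{xx}+s_1u_{yy}+2(|u|^2-1)u=0, \label{NLS}
\end{equation}
where $s_1=-1$ is the hyperbolic case and $s_1=1$ the elliptic case. We take $s_1=-1$ unless stated otherwise. For $Z>1$ let $c_\pm=Z\pm1/Z$, $\Omega=c_+c_-$ and $T=2\pi/\Omega$. With $\theta=\Omega t$ and $\xi=c_+\cosh c_-x$, the two solitons are
\begin{equation}
U_{\rm KM}=1-\frac{c_-^2\cos\theta+i\Omega\sin\theta}{\xi-2\cos\theta},\qquad
U_{\rm P}=1-\frac{4(1+4it)}{1+4x^2+16t^2}. \label{sol}
\end{equation}
We write $U$ for either one. The excess intensity $n=|U|^2-1$ is the second $x$ derivative of the logarithm of the denominator:
\[
n_{\rm KM}=\frac{c_-^2(c_+^2-2\xi\cos\theta)}{(\xi-2\cos\theta)^2},\qquad
n_{\rm P}=\frac{8(1+16t^2-4x^2)}{(1+4x^2+16t^2)^2}.
\]
Both are largest at $x=0$, where they equal $c_+c_-^2/(c_+-2\cos\theta)$ and $8/(1+16t^2)$. Integration gives
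\begin{equation}
\int_0^T\max_x n_{\rm KM}\,dt=\int_{-\infty}^\infty\max_x n_{\rm P}\,dt=2\pi. \label{2pi}
\end{equation}

Now put $u=U+w$ and linearize. The component of $W=(w,\bar w)^{\rm T}$ with transverse wavenumber $\ell$ satisfies
\begin{equation}
W_t=LW,\qquad L=L_0+P_d+P_o,\qquad L_0=-ih\sigma_3-2\sigma_2,\qquad h=-\partial_x^2+s_1\ell^2-2, \label{lin}
\end{equation}
where $\sigma_2,\sigma_3$ are Pauli matrices and
\[
P_d=4in\sigma_3,\qquad P_o=\begin{pmatrix}0&2i(U^2-1)\\-2i(\bar U^2-1)&0\end{pmatrix},\qquad P=P_d+P_o .
\]
Let $S(t,t')$ be the propagator of (\ref{lin}) on $L^2(\R;\C^2)$, and define the growth rate $\Lambda(\ell)=\lim_{t\to\infty}t^{-1}\log\|S(t,0)\|$. For the KM soliton, $M=S(T,0)$ is the monodromy operator and $e^{\Lambda T}$ is its spectral radius. Since $M^*\sigma_3M=\sigma_3$, its spectrum is symmetric under $\mu\to1/\bar\mu$.

The plane wave corresponds to $P=0$. For a Fourier mode $e^{ikx}$, $h$ is a number and $L_0$ has eigenvalues $\pm\gamma$, with $\gamma=\sqrt{4-h^2}$. In the hyperbolic case $h=k^2-\ell^2-2$ takes every value in $[-2,2]$, whatever $\ell$ is. Hence $\|e^{tL_0}\|=e^{2|t|}$, and $e^{TL_0}$ has spectrum
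\[
\Sigma=\{|\mu|=1\}\cup[e^{-2T},e^{2T}].
\]

\medskip\noindent{\bf Theorem 1.} {\it Let $\ell$ be any real number.

(a) For the Peregrine soliton, $e^{2(t-t')}\le\|S(t,t')\|\le e^{4\pi}e^{2(t-t')}$ for all $t\ge t'$. In particular $\Lambda(\ell)=2$.

(b) For the KM soliton, the spectrum of $M$ consists of $\Sigma$ and possibly of isolated eigenvalues of finite multiplicity, and $2\le\Lambda(\ell)\le2+2\Omega$. In particular $\Lambda\to2$ uniformly in $\ell$ as $Z\to1$.}

\medskip\noindent{\it Proof.} The Hermitian part of $L$ is a multiplication operator of pointwise norm $2|U|^2$. Thus $\|S(t,t')\|\le\exp\big(2\int_{t'}^t(1+\max_xn)\big)$, and (\ref{2pi}) gives the upper bounds.

Next, $S(t,t')-e^{(t-t')L_0}$ is compact. By Duhamel's formula it suffices to show that $g\mapsto Pe^{tL_0}g$ is compact from $L^2(\R)$ to $L^2(I\times\R)$ for bounded intervals $I$. Note that $\sup_{t\in I}|P|\in L^2(\R)$. On frequencies $|k|\le k_0$ the map is therefore Hilbert--Schmidt. On $|k|>k_0$ we have $e^{tL_0}=e^{-ith\sigma_3}+O(k_0^{-2})$. The local smoothing estimate $\sup_x\int|e^{it\partial_x^2}g|^2dt\le C\int|\hat g|^2|k|^{-1}dk$ \cite{KPV} then bounds this part by $O(k_0^{-1/2})$, and compactness follows.

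Subtracting a compact operator cannot lower the norm of a Fourier multiplier, as one sees by translating a test function to infinity. This gives the lower bound in (a). Both components of $\C\setminus\Sigma$ meet the resolvent set of $M$, near $0$ and near $\infty$. The analytic Fredholm theorem now gives (b). \hfill$\blacksquare$

\medskip
A similar computation of the essential spectrum was made for Ginzburg--Landau pulses in \cite{ZLMJ}. It leaves the main question open. The plane wave exponents end at the band edge $2$, and in one dimension an arbitrarily weak potential can pull an eigenvalue out of a band edge \cite{Simon}. The KM soliton could therefore grow faster than its background at every $\ell$. We show that it does not.

\medskip\noindent{\bf Theorem 2.} {\it Fix $Z>1$ and $0<\eta<2$. There is an $\ell_0$ such that, for $|\ell|\ge\ell_0$, the spectrum of $M$ coincides with $\Sigma$ outside the annulus $e^{-\eta T}<|\mu|<e^{\eta T}$. In particular
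\[
\Lambda(\ell)=2\quad\text{for all }|\ell|\ge\ell_0 .
\]
For each $a\in(2,3)$, $(\mu-M)^{-1}$ is bounded on the circle $|\mu|=e^{aT}$, uniformly in $|\ell|\ge\ell_0$.}

\medskip
The proof (Supplement I) reduces the question to the sign of
\[
J=\Big\langle\int_\R\Rey(U_{\rm KM}^2-1)\,dx\Big\rangle ,
\]
where $\langle\cdot\rangle$ is the average over a period. We compute $J$ here. We have $\Rey(U^2-1)=n-2(\Imy U)^2$ and $\int n\,dx=2c_-$. Moreover,
\[
\Big\langle\frac{\sin^2\theta}{(\xi-2\cos\theta)^2}\Big\rangle=\frac14\Big(\frac{\xi}{\sqrt{\xi^2-4}}-1\Big),\qquad
\int_\R\Big(\frac{\xi}{\sqrt{\xi^2-4}}-1\Big)dx=\frac2{c_-}\log\frac{c_+}{c_-},
\]
where the second integral uses $\xi^2-4=c_+^2\sinh^2c_-x+c_-^2$. Therefore
\begin{equation}
J=c_-\Big(2-c_+^2\log\frac{c_+}{c_-}\Big)<0\qquad\text{for every }Z>1, \label{J}
\end{equation}
because $\log(c_+/c_-)=-\frac12\log(1-4/c_+^2)>2/c_+^2$. The excess intensity tends to trap the fastest growing modes, but the oscillation of the phase always outweighs it.

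The restriction to large $\ell$ cannot be dropped. Rescale $x,y$ by $\sqrt\Omega$ and $t$ by $\Omega$. As $Z\to\infty$, $U_{\rm KM}/\sqrt\Omega$ tends uniformly to the line soliton $-e^{it}\operatorname{sech}x$, and $M$ tends in norm to the linearized propagator of that soliton over time $2\pi$. By Theorem 1 of \cite{PRKD}, the line soliton has an eigenvalue with positive real part at every sufficiently large transverse wavenumber $\ell'$. Fix one such $\ell'$. The associated multiplier is isolated, because the essential spectrum is the unit circle, and so it persists for large $Z$. Hence $\Lambda(\ell'\sqrt\Omega)\ge c\,\Omega$ for large $Z$, with $c>0$ fixed. Tall KM solitons can thus be far more unstable than their background, and the upper bound in Theorem 1(b) has the right order.

In the elliptic case $h\ge\ell^2-2$. The plane wave rate $\Lambda_0$ is then $2$ for $\ell^2\le2$, $|\ell|\sqrt{4-\ell^2}$ for $2\le\ell^2\le4$, and zero beyond. The compactness argument again gives $\Lambda\ge\Lambda_0$. For the Peregrine soliton $\sup_x|P|\to0$ as $t\to\infty$, while $\|e^{tL_0}\|\le C(1+t)e^{\Lambda_0t}$. Gronwall's inequality therefore gives $\Lambda=\Lambda_0$ in this case as well.

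We return to the hyperbolic equation, now with its nonlinearity.

\medskip\noindent{\bf Theorem 3.} {\it Let $U$ be either soliton, and let an integer $s\ge0$, a number $\delta>0$ and a number $\zeta\in\C$ be given. There is a $\tau>0$ such that, for every time $t_*$, Eq.~(\ref{NLS}) has a smooth solution $u=U+w$ on $[t_*-\tau,t_*]$ with}
\begin{equation}
\|w(t_*-\tau)\|_{H^s(\R^2)}\le\delta,\qquad \sup_t\|w(t)\|_{L^2(\R^2)}\le\delta,\qquad |w(0,0,t_*)-\zeta|\le\delta. \label{thm3}
\end{equation}

Taking $t_*=0$, one can cancel the rogue wave at a point of its crest at the moment of maximal focusing, or raise it there to any height. Given $R>0$, the middle condition can also be replaced by $\big|\|w(t_*)\|_{L^2}-R\big|\le\delta$. Both solitons are therefore nonlinearly unstable in $L^2$ as well as in amplitude.

Nothing like (\ref{thm3}) occurs in 1+1 dimensions. There, conservation of $\int|u_x|^2-(|u|^2-1)^2$ and the Gagliardo--Nirenberg inequality turn the first two conditions (with $s\ge1$, $\delta\le1$) into $\|w_x\|_{L^2}^2\le C\delta$. Hence $|w|\le C\delta^{3/4}$, for any $\tau$.

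The mechanism is the following. The unstable region $|h|<2$ is invariant under hyperbolic rotations of the $(k,\ell)$ plane, so it holds any number $N$ of disjoint copies of one wave packet. Give each copy an amplitude of order $1/N$. Their sum has amplitude of order one at the origin, but $L^2$ norm of order $N^{-1/2}$. Sums of wave vectors from distant copies are far from resonance, so the nonlinear terms average out even when the amplitude is large. Supplements II and III make this precise.

Such nonresonance estimates in the Wiener algebra are a tool of nonlinear geometric optics \cite{CDS}. Large amplitudes can also be produced by dispersive focusing of data with limited regularity \cite{BPSS}, and norm inflation for the periodic hyperbolic equation is known at low regularity \cite{ShenWang}. In Theorem 3 the data are small in an arbitrarily strong Sobolev norm, and the growth comes from the instability.

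A category argument, of the kind used for unbounded Sobolev orbits in \cite{Hani}, shows that large amplitudes are typical.

\medskip\noindent{\bf Corollary.} {\it Let $U$ be either soliton, and fix an integer $s\ge2$ and an initial time $t_0$. For a dense $G_\delta$ set of initial perturbations in $H^s(\R^2)$, $\sup_{x,y}|u|$ is unbounded on the forward interval of existence.}

\medskip\noindent{\it Proof.} Since $H^s$ is an algebra, the equation for $w$ is locally well posed. By the usual tame product estimates, a solution continues as long as $\sup|w|$ is bounded. Let $F_m$ be the set of data for which $|w|\le m$ throughout the forward interval of existence. These solutions are global, and $F_m$ is closed by continuous dependence.

Let $w$ have data in $F_m$. Take $w'$ from Theorem 3 with $\delta\le1$, $\zeta=2m+3$ and $t_*=t_0+\tau$. As $U$ does not depend on $y$, the sum $w+w'(x,y-y_0,t)$ solves the equation up to products of $w$ with the translate of $w'$. Both trajectories on $[t_0,t_*]$ are compact in $H^s$, so these products tend to zero in $H^s$, uniformly in $t$, as $y_0\to\infty$. By Gronwall's inequality the exact solution with the same data exists up to $t_*$ and exceeds $m$ in modulus at $(0,y_0,t_*)$ when $y_0$ is large. Since $\delta$ is arbitrary, $F_m$ has empty interior. Baire's theorem completes the proof. \hfill$\blacksquare$

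\medskip
In conclusion, the transverse growth rate of the Peregrine soliton equals that of the plane wave at every wavenumber. The same holds for each KM soliton at large wavenumbers, because of the sign in (\ref{J}), although it can fail at smaller ones. The nonlinear instability has no amplitude ceiling and can be invisible in the $L^2$ norm. Some questions remain. Our threshold $\ell_0$ is not explicit, and Theorem 2 does not exclude additional exponents whose real parts vanish as $\ell\to\infty$. The corollary does not decide whether the amplitude diverges in finite or infinite time. Finally, these are results about Eq.~(\ref{NLS}); in a physical system, the available wavenumbers are limited by the validity of the envelope approximation.

\section*{Supplemental Material}

\subsection*{I. Floquet spectrum at large transverse wavenumber}

We prove Theorem 2 by the Birman--Schwinger method for weak coupling \cite{Simon}, in the space of time periodic functions \cite{Howland}. Put $\kappa=\sqrt{\ell^2+2}$, so that $h=-\partial_x^2-\kappa^2$. By Theorem 1 and the symmetry of the spectrum, it suffices to consider $\mu=e^{\lambda T}$ with
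\[
\eta\le\Rey\lambda\le3+2\Omega,\qquad|\Imy\lambda|\le\Omega/2,\qquad\lambda\notin(0,2].
\]
All estimates are in operator norm as $\kappa\to\infty$, with constants depending only on $Z$ and $\eta$.

Let $\mathcal H$ be the space of $T$-periodic functions with values in $L^2(\R;\C^2)$, with the time averaged inner product. Set $\rho=e^{-c_-|x|/2}$ and write $P=\rho Q\rho$, $Q=Q_d+Q_o$. Since $Q$ and $Q_{tt}$ are bounded, the $j$th time harmonic of $Q$ is $O(j^{-2})$ uniformly in $x$. Define
\[
R=(\lambda+\partial_t-L_0)^{-1},\qquad D=(\lambda+\partial_t+ih\sigma_3)^{-1},\qquad B=\rho D\rho .
\]
On the $j$th harmonic, $\lambda+\partial_t$ acts as $z=\lambda+ij\Omega$. We shall invert $I-\rho R\rho Q$.

\medskip\noindent{\it Step 1: the free resolvent.} Write $z=\omega+1/\omega$ with $|\omega|>1$, and let $m=\omega-1/\omega=\sqrt{z^2-4}$. Then $\Rey m>0$ and $|z-m|\le2$. For large $|z|$ we also have $z-m=O(1/|z|)$ and $\Rey m\ge\eta/2$. From $L_0^2=4-h^2$ and partial fractions,
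\begin{equation}
(z-L_0)^{-1}=\operatorname{diag}(g_+,g_-)+E\,(g_++g_-),\qquad g_\pm=(m\pm ih)^{-1},\qquad E=\frac{z-m-2\sigma_2}{2m}. \label{res}
\end{equation}
In particular $R$ is bounded for each $\lambda$. The kernel of $g_\pm$ is
\begin{equation}
\frac{e^{\pm iq_\pm|x-x'|}}{2q_\pm},\qquad q_\pm=\sqrt{\kappa^2\pm im}\quad\text{(principal root)}, \label{ker}
\end{equation}
so $\|\rho g_\pm\rho\|\le C/|q_\pm|$. The entries of $D$ are given by the same formulas with $z$ in place of $m$.

Suppose first that $j\ne0$. Then $|m|^2\ge\Omega$ and $E$ is bounded. If $|z|\le\kappa^2/2$, then $|q_\pm|\ge\kappa/2$, and this harmonic of both $\rho R\rho$ and $B$ is $O(1/\kappa)$. If $|z|>\kappa^2/2$, then $\|g_\pm\|\le2/\eta$, while $E$ and $z-m$ are $O(\kappa^{-2})$. This harmonic of $R-D$ is then $O(\kappa^{-2})$.

For $j=0$, $m$ is bounded and the harmonic of $B$ is $O(1/\kappa)$. Let $\mathbf e=(1,-i)^{\rm T}/\sqrt2$, so that $1-\sigma_2=2\mathbf e\mathbf e^*$. Since $|\lambda-2|\le|m|^2/2$, we have $E=2\mathbf e\mathbf e^*/m+O(1)$. Since $q_\pm=\kappa+O(|m|/\kappa)$, the kernel of $g_++g_-$ is
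\[
\kappa^{-1}\cos\kappa(x-x')+O\big(|m|\,\kappa^{-2}(1+|x-x'|)\big).
\]
Define $\Phi:\C^2\to\mathcal H$ by $\Phi(a_1,a_2)=\rho\,(a_1e^{i\kappa x}+a_2e^{-i\kappa x})\,\mathbf e$. From now on $m=\sqrt{\lambda^2-4}$. Collecting the harmonics gives
\begin{equation}
\rho R\rho=B+\frac{\Phi\Phi^*}{\kappa m}+\mathcal E,\qquad\mathcal E=O(1/\kappa). \label{split}
\end{equation}
This holds uniformly, even as $m\to0$.

\medskip\noindent{\it Step 2: the regular part.} We have $\|B\|\le1/\eta$, but $B$ is not small, since $q_\pm$ can be of order one when $j\Omega\approx\pm\kappa^2$. Let $\chi$ be the projection onto the harmonics $j\Omega\ge\kappa^2/2$ of the first component and the harmonics $j\Omega\le-\kappa^2/2$ of the second. It commutes with $B$, and (\ref{ker}) gives $(1-\chi)B=O(1/\kappa)$.

As $Q_o$ is off-diagonal, $\chi Q_o\chi$ involves only harmonics of $Q_o$ of order at least $\kappa^2/\Omega$. It is therefore $O(\kappa^{-2})$. Likewise $\chi Q\Phi=O(\kappa^{-2})$, because the range of $\Phi$ is independent of $t$. Hence
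\begin{equation}
BQ_oB=O(1/\kappa),\qquad BQ\Phi=O(1/\kappa). \label{small}
\end{equation}

The operator $\partial_t+ih\sigma_3-P_d$ is skew-adjoint. Therefore $B_d=\rho(\lambda+\partial_t+ih\sigma_3-P_d)^{-1}\rho$ has norm at most $1/\eta$. The resolvent identity gives
\[
(I-BQ_d)^{-1}=I+B_dQ_d,\qquad B_d=(I+B_dQ_d)B=B(I+Q_dB_d).
\]
By (\ref{small}) it follows that $(B_dQ_o)^2=O(1/\kappa)$. Thus $I-B_dQ_o$ has a uniformly bounded inverse, and so does
\[
I-BQ=(I-BQ_d)(I-B_dQ_o).
\]
The same is true of $\mathcal T=I-(B+\mathcal E)Q$ for large $\kappa$. Using (\ref{small}) again, $\mathcal T^{-1}\Phi=\Phi+O(1/\kappa)$.

\medskip\noindent{\it Step 3: the band edge.} By (\ref{split}), $I-\rho R\rho Q=\mathcal T-\Phi\Phi^*Q/(\kappa m)$. Its inverse is
\[
\mathcal T^{-1}+\mathcal T^{-1}\Phi\,\Delta^{-1}\Phi^*Q\,\mathcal T^{-1},\qquad\Delta=\kappa m-\Phi^*Q\,\mathcal T^{-1}\Phi ,
\]
provided the $2\times2$ matrix $\Delta$ is invertible. Now $\mathbf e^*P\mathbf e=2\Rey(U^2-1)$. So the diagonal entries of $\Phi^*Q\Phi$ equal $2J$. The other two entries are Fourier transforms of this function at $\pm2\kappa$, and are $O(1/\kappa)$. Thus
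\[
\Delta=(\kappa m-2J)I+O(1/\kappa).
\]
Since $\Rey m>0$ and $J<0$, we have $|\kappa m-2J|\ge2|J|$. Hence $I-\rho R\rho Q$ has a uniformly bounded inverse for large $\kappa$, and
\begin{equation}
(\lambda+\partial_t-L)^{-1}=R+R\rho Q\,(I-\rho R\rho Q)^{-1}\rho R \label{full}
\end{equation}
exists on $\mathcal H$. If $\Rey\lambda=a>2$, then $\|R\|\le1/(a-2)$, so (\ref{full}) is bounded uniformly in $\ell$.

\medskip\noindent{\it Step 4: the monodromy operator.} An eigenvector of $M$ with eigenvalue $\mu$ would give a null vector of $\lambda+\partial_t-L$. So $\mu-M$ is injective. Given $g\in L^2$, let $V\in\mathcal H$ solve $(\lambda+\partial_t-L)V=T^{-1}e^{-\lambda t}S(t,0)g$ on $0<t<T$. Then
\[
e^{\lambda t}V(t)=S(t,0)\,[V(0)+(t/T)g].
\]
At $t=T$ this reads $(\mu-M)(V(0)+g)=\mu g$, so $\mu-M$ is onto. Averaging over $t$ gives $\|V(0)\|\le C(\|V\|_{\mathcal H}+\|g\|)$, with $C$ independent of $\ell$. This yields the uniform resolvent bound and proves Theorem 2. \hfill$\blacksquare$

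\subsection*{II. The forced linear problem}

From here on, functions depend on $(x,y)$. Let $A$ be the Wiener algebra, normed by the $L^1$ norm of the Fourier transform, and let $X=A\cap L^2$. Then $\|fg\|_X\le C\|f\|_A\|g\|_X$ and $\sup|f|\le\|f\|_A$. The group $e^{tL_0}$ has norm at most $e^{2|t|}$ on both $A$ and $L^2$. We identify $w$ with $(w,\bar w)^{\rm T}$.

For both solitons, $U-1$ and $U_t$ are bounded in $L^1\cap L^\infty(\R)$, and $U-1$ is bounded in every $H^m(\R)$, uniformly in $t$. In particular multiplication by $U$ or by $P$ is uniformly bounded on $X$.

Fix $s$ and put
\[
\eps=\frac1{24(s+1)},\qquad b=2+2\eps .
\]
On an interval $I=[t_0,t_1]$ define
\[
|F|_a=\sup_{t\in I}e^{-a(t-t_1)}\|F(t)\|_X,\qquad\Gamma_0F(t)=\int_{t_0}^te^{(t-t')L_0}F(t')\,dt'.
\]
Clearly $|\Gamma_0F|_b\le C|F|_b$.

As we saw, a KM soliton may have modes at bounded $\ell$ that grow much faster than $e^{2t}$. We control them by integrating backward in time, as in the Lyapunov--Perron method.

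\medskip\noindent{\bf Lemma.} {\it There is a linear map $\Gamma$ such that $Y=\Gamma F$ solves $Y_t=LY+F$ on $I$, and
\[
|Y|_2\le C|F|_b,\qquad\|Y(t_0)\|_{H^s}\le Ce^{2(t_0-t_1)}|F|_b ,
\]
with $C$ independent of $I$. Moreover, $Y(t_0)$ belongs to every $H^m$. For the Peregrine soliton $Y(t_0)=0$.}

\medskip\noindent{\it Proof.} For each $\ell$ we construct a Green's function $\cG(t,t')$ of (\ref{lin}) such that, on $L^2(\R)$ and uniformly in $\ell$,
\begin{equation}
\|\cG\|+\|[\partial_x,\cG]\|\le C\begin{cases}e^{(2+\eps)(t-t')},&t>t',\\ e^{2(t-t')},&t<t'.\end{cases} \label{green}
\end{equation}
We use the identity $[\partial_x,S(t,t')]=\int_{t'}^tS(t,t'')P_x(t'')S(t'',t')\,dt''$. For the Peregrine soliton take $\cG=S$ for $t>t'$ and $\cG=0$ for $t<t'$. Theorem 1(a) then gives (\ref{green}).

For the KM soliton take $\ell_0$ from Theorem 2 with $\eta=1$. We choose a step function $a(\ell^2)\in(2,2+\eps)$ such that $(\mu-M)^{-1}$ is uniformly bounded on the circles $|\mu|=e^{aT}$. For $|\ell|\ge\ell_0$, Theorem 2 allows $a=2+\eps/2$. For $|\ell|\le\ell_0$, the spectrum in $|\mu|>e^{2T}$ is discrete and $M$ is norm continuous in $\ell$. So a suitable constant $a$ exists near each $\ell$, and finitely many closed intervals suffice.

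Let $\Pi$ be the spectral projection for the exterior of the circle. It has finite rank and vanishes for $|\ell|\ge\ell_0$. Set
\[
\cG=S(t,0)(1-\Pi)S(0,t')\quad(t>t'),\qquad\cG=-S(t,0)\,\Pi\,S(0,t')\quad(t<t').
\]
For integer $j$ we have
\[
\frac1{2\pi i}\oint_{|\mu|=e^{aT}}\mu^j(\mu-M)^{-1}d\mu=\begin{cases}M^j(1-\Pi),&j\ge0,\\-M^j\Pi,&j<0.\end{cases}
\]
Also $[\partial_x,(\mu-M)^{-1}]=(\mu-M)^{-1}[\partial_x,M](\mu-M)^{-1}$. Hence these operators and their commutators with $\partial_x$ are $O(e^{ajT})$. Reducing $t$ and $t'$ modulo $T$ gives (\ref{green}).

All higher commutators with $\partial_x$ are bounded in the same way. So $\Pi$ is a bounded operator on each $H^m(\R)$, and it is continuous in $\ell$ on each of the closed intervals. As $\Pi$ has finite rank and $H^m$ is dense in $L^2$, its range lies in $H^m$. By continuity and compactness, the $H^m$ and $L^2$ norms are equivalent on this range, uniformly in $\ell$.

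Now define
\[
\Gamma F=\Gamma_0F+\int_I\cG(t,t')P(t')\,\Gamma_0F(t')\,dt' .
\]
This solves the equation. It preserves the form $(w,\bar w)^{\rm T}$, because the contours are symmetric under complex conjugation and depend only on $\ell^2$.

The operator $\cG P$ obeys the bound in (\ref{green}) on $A$ as well as on $L^2$. Indeed, for a unit vector $\mathbf c\in\C^2$ let $g=e^{-ikx}\cG(e^{ikx}P\mathbf c)$. Then
\[
g_x=e^{-ikx}[\partial_x,\cG](e^{ikx}P\mathbf c)+e^{-ikx}\cG(e^{ikx}P_x\mathbf c).
\]
So $\|\hat g\|_{L^1}\le C\|g\|_{H^1}$ is bounded by a constant times the right side of (\ref{green}), for all $k$ and $\ell$. Integrating over the Fourier modes proves the claim.

Since $b>2+\eps$, integration in $t'$ gives $|Y|_2\le C|F|_b$. Finally, only the backward part of $\cG$ contributes to $Y(t_0)$. Thus $Y(t_0)$ is supported in $|\ell|\le\ell_0$, and its components lie in the range of $S(\tilde t_0,0)\Pi$, where $\tilde t_0\in[0,T)$ is $t_0$ modulo $T$. Its $H^m$ norms are therefore bounded by constants times its $L^2$ norm. \hfill$\blacksquare$

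\subsection*{III. Growth to arbitrary amplitude}

We prove Theorem 3. All the bounds above are uniform in time, so we may translate $U$ and take $t_*=0$. The equation for the perturbation is
\begin{equation}
w_t=Lw+\cN(w),\qquad\cN(w)=2i\big(2U|w|^2+\bar Uw^2+|w|^2w\big). \label{weq}
\end{equation}
Constants may depend on $U$, $s$ and $\zeta$, but not on the large integer $N$.

\medskip\noindent{\it Step 1: the packets.} Use the coordinates $\alpha=k+\ell$ and $\beta=k-\ell$, in which $h=\alpha\beta-2$. For $|h|<2$ define $\phi(h)\in(0,\pi/2)$ by $2\cos2\phi=h$, so that $\gamma=2\sin2\phi$. Choose a real, even, smooth function $\psi(\alpha,\beta)$ supported in $\{1\le|\alpha|\le2,\ |h|\le\eps\}$, with
\[
\iint e^{i\phi}\psi\,dk\,d\ell=\zeta .
\]
This is possible because positive bumps supported in $h>0$ and in $h<0$ give integrals that are linearly independent over $\R$. On the support of $\psi$ we have $\gamma\ge2-\eps$ and $0.9\le|\beta|\le2.1$. Put
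\[
v=\frac1N\sum_{j=N+1}^{2N}v_j,\qquad v_j=\iint e^{\gamma t+i\phi}\,\psi(10^{-j}\alpha,10^j\beta)\,e^{i(kx+\ell y)}dk\,d\ell ,
\]
and let
\[
K=10^N,\qquad\tau=2(s+1)\log K .
\]
Each $v_j$ solves $v_t=-ihv+2i\bar v$, which is $v_t=L_0v$. The rescalings preserve both $h$ and area, and the Fourier supports are disjoint. Hence $v(0,0,0)=\zeta$, and for $t\le0$
\begin{equation}
\|v(t)\|_A\le Ce^{(2-\eps)t},\qquad\|v(t)\|_{L^2}\le CN^{-1/2}e^{(2-\eps)t}. \label{vb}
\end{equation}
The wavenumbers in $v$ satisfy $|\ell|\ge K$ and $|k|+|\ell|\le CK^2$. Therefore $\|v(-\tau)\|_{H^s}\le CK^{2s}e^{-\tau}=CK^{-2}$. Our choice of $\eps$ also gives
\begin{equation}
e^{(2-\eps)t}\le K^{1/4}e^{bt}\qquad\text{for }-\tau\le t\le0. \label{loss}
\end{equation}

\medskip\noindent{\it Step 2: the first correction is small.} Let $f=\Gamma_0(Pv+\cN(v))$, with initial time $-\tau$. We claim that
\begin{equation}
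\|f(t)\|_X\le CN^{-1/2}e^{bt}\qquad\text{for }-\tau\le t\le0. \label{fb}
\end{equation}

Consider the $L^2$ norm first. For fixed $\ell$, the support of $\hat v$ in $k$ has length $O(1/K)$. By the Cauchy--Schwarz inequality,
\[
\|Pv\|_{L^2}\le C\sup_x\|v\|_{L^2_y}\le CK^{-1/2}\|v\|_{L^2}.
\]
Also $\|\cN(v)\|_{L^2}\le CN^{-1/2}e^{bt}$ by (\ref{vb}). Together with (\ref{loss}), these give the $L^2$ part of (\ref{fb}).

For the $A$ norm we work one Fourier mode at a time. If $|g(t)|+|g'(t)|\le e^{bt}$, then
\begin{equation}
\Big|\int_{-\tau}^te^{(t-t')L_0}g(t')\,dt'\Big|\le\frac{Ce^{bt}}{1+|h|}. \label{osc}
\end{equation}
For $|h|\le3$ this follows from $b>2$. For $|h|>3$ we integrate by parts, using $\|L_0^{-1}\|\le1/(|h|-2)$. The source contains terms of two kinds.

(i) {\it Quadratic and cubic terms with constant coefficients.} Expand them into products of the $v_j$ and their conjugates. The tuples with a repeated index make up a fraction $O(1/N)$ of all tuples, and contribute $O(e^{bt}/N)$. Suppose the indices are distinct, with largest $j$ and smallest $j'$. The total wave vector then has $|\alpha|\ge10^j/2$ and $|\beta|\ge10^{-j'}/2$. So $1+|h|\ge c\,10^{j-j'}$. Summing (\ref{osc}) over these tuples, with weight $N^{-2}$ or $N^{-3}$, again gives $O(e^{bt}/N)$.

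(ii) {\it Terms with a decaying coefficient $q(x,t)$,} namely an entry of $P$, or $U-1$, or $\bar U-1$. Here $\hat q$ and $\hat q_t$ are uniformly bounded. Multiplication by $q$ spreads a Fourier mode in $k$ and leaves $\ell$ unchanged. So (\ref{osc}) produces the factor
\[
\int_\R\frac{dk}{1+|k^2-\ell^2-2|}\le\frac{C}{(1+|\ell|)^{1/2}}.
\]
In $Pv$ we have $|\ell|\ge K$, and by (\ref{loss}) the contribution is $O(K^{-1/4}e^{bt})$. Quadratic terms from two different packets also have $|\ell|\ge K$, and contribute $O(K^{-1/2}e^{bt})$. Those from a single packet contribute $O(e^{bt}/N)$. This proves (\ref{fb}).

\medskip\noindent{\it Step 3: the exact solution at small amplitude.} The function $w=v+r$ solves (\ref{weq}) on $I=[-\tau,t_1]$ if
\begin{equation}
r=f+\Gamma\big(Pf+\cN(v+r)-\cN(v)\big). \label{fix}
\end{equation}
Let $0<d\le1$. By (\ref{vb}) we can choose $t_1<0$, independently of $N$, such that $\|v(t)\|_A\le d\,e^{(2-\eps)(t-t_1)}$ for $t\le t_1$. Since $4-\eps\ge b$, on the ball $|r|_2\le d$ we have
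\[
|\cN(v+r)-\cN(v+\tilde r)|_b\le C_0\,d\,|r-\tilde r|_2 ,
\]
where $C_0$ depends only on $U$. The constant in the Lemma does not depend on $I$. So we may fix $d$, and then $t_1$, such that the right side of (\ref{fix}) has Lipschitz constant at most $1/2$.

By (\ref{fb}), this map sends the ball into itself for large $N$. Its fixed point satisfies $|r|_2\le CN^{-1/2}$. Since $f(-\tau)=0$, the Lemma also gives $\|r(-\tau)\|_{H^s}\le CN^{-1/2}e^{-2\tau}$.

\medskip\noindent{\it Step 4: continuation to large amplitude.} On $[t_1,0]$ we solve forward in time:
\[
(r-f)_t=L(r-f)+Pf+\cN(v+r)-\cN(v).
\]
The length of this interval and the bound on $\|v\|_A$ are independent of $N$. As long as $\|r\|_X\le1$, Duhamel's formula and Gronwall's inequality give $\|r(t)\|_X\le CN^{-1/2}$. For large $N$ the solution therefore exists up to $t=0$ and obeys this bound. It is smooth, because it is bounded and its initial value lies in every $H^m$.

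Altogether,
\[
\|w(-\tau)\|_{H^s}+\sup_t\|w(t)\|_{L^2}+|w(0,0,0)-\zeta|\le CN^{-1/2},
\]
and Theorem 3 follows by taking $N$ large. \hfill$\blacksquare$

\medskip
To prescribe the final $L^2$ norm instead, add to $v$ one more packet $v'$. Build it like $v_{N+1}$, from a profile whose support has area $N^{-2}$, normalized so that $\|v'(0)\|_{L^2}=R$. Then $\|v'(t)\|_A\le CN^{-1}e^{(2-\eps)t}$, so the new nonlinear terms are $O(e^{bt}/N)$ in $X$. The term $Pv'$ is estimated as in Step 2. Steps 3 and 4 use only (\ref{fb}) and the $A$ norm of the packets, and are unchanged. Hence $\|w(0)\|_{L^2}\to R$ as $N\to\infty$, while the first and third conditions in (\ref{thm3}) still hold.

\end{document}
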